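\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\H{{\mathcal H}}
\def\B{{\mathcal B}}
\def\U{{\mathcal U}}
\def\ind{{\mathrm{ind}}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}

\begin{document}

\title[Two elementary examples]{Two elementary examples concerning the
amenability questions of Eymard and Bekka}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification.}
43A07, 43A65, 43A85, 22D30.}

\begin{abstract}
We give a short proof, directly from the definitions, of Pestov's theorem
that three questions of Eymard and Bekka have negative answers. In
$G=\GL_\infty(\Z)$, the stabilizers $F$ of a pair of basis vectors and $H$ of
the plane they span make $G/F$ amenable and $H/F$ non-amenable. Thus a
non-amenable representation can induce an amenable one. In the other direction,
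the odd functions on the two-torus form a non-amenable representation which is
induced from a character of a cocompact lattice. Property (T) is not used.
\\[3mm]
{\it R\'esum\'e.} Nous donnons une preuve courte, \`a partir des seules
d\'efinitions, du th\'eor\`eme de Pestov selon lequel trois questions d'Eymard
et de Bekka ont une r\'eponse n\'egative. Le premier exemple provient des paires
de vecteurs de base pour $\GL_\infty(\Z)$, le second des fonctions impaires sur
le tore de dimension deux. La propri\'et\'e (T) n'intervient pas.
\end{abstract}

\maketitle

\section{Introduction}

Consider a locally compact group $G$ and closed subgroups $F\subseteq H$.
Following Eymard \cite{Ey} and Greenleaf \cite{Gre}, one calls the space $G/H$
{\it amenable} when some mean on $L^\infty(G/H)$ is invariant under $G$.
Following Bekka \cite{Be}, one calls a unitary representation $\pi$ in a Hilbert
space $\H$ {\it amenable} when some state on $\B(\H)$ is invariant under
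conjugation by all the operators $\pi(g)$.

The first question below was raised by Eymard in 1972, and the other two by
Bekka in 1990. In them, $\pi$ is a strongly continuous unitary representation
of $H$.
\begin{itemize}
\item[{\bf Q 1.}] {\it Does amenability pass from $G/F$ to $H/F$?}
\item[{\bf Q 2.}] {\it Does it pass from $\ind_H^G(\pi)$ to $\pi$?}
\item[{\bf Q 3.}] {\it Does it pass from $G/H$ and $\pi$ together to
$\ind_H^G(\pi)$?}
\end{itemize}

Pestov \cite{Pe} answered all three in the negative. Monod and Popa \cite{MP}
independently settled Q 1, and with it Q 2, by a shorter argument. Both
solutions of Q 1 work in two stages. Point masses give invariance under a normal
subgroup with quotient $\Z$, and Eymard's conditional fixed point property then
gives invariance under the whole group. Pestov's solution of Q 3 lies deeper. It
combines the finite covolume of $\SL_n(\Z)$ in $\SL_n(\R)$, Mackey's reciprocity
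theorem, property (T), and Bekka's description of the amenable representations
of simple Lie groups with that property.

We prove the negative answers in the following form.

\begin{theorem}
{\rm (a)} There are countable discrete groups $F\subset H\subset G$ such that
$G/F$ is amenable and $H/F$ is not.

{\rm (b)} For these groups, the quasi-regular representation
$\pi=\lambda_{H/F}$ is not amenable, but $\ind_H^G(\pi)$ is.

{\rm (c)} There are a Lie group $G$, a cocompact lattice $H\subset G$ and a
character $\chi\colon H\to\{\pm1\}$ such that $G/H$ and $\chi$ are amenable,
but $\ind_H^G(\chi)$ is not.
\end{theorem}

In our first example a limit of point masses is already invariant under all of
$G$, so the second stage disappears. In our second example the induced
representation is written out in a Fourier basis, and none of the four results
listed above is needed. All non-amenability comes from a single elementary fact
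about the plane, \ref{plane}. The closing remarks \ref{normal} and
\ref{connected}, which are not part of the proof, show that the same arguments
cover the additional features of Pestov's examples.

\subsection*{\bf Remark}
The tools are not new. Limits of point masses appear in \cite{MP}, and in the
form of vector states in \cite{Pe}. The principle behind \ref{mean} is recorded
by Monod \cite[Proposition 10]{Mo}, and it has an analogue for an ultrapower of
the hyperfinite factor in \cite{MP}. Fact \ref{perm} is a case of
\cite[Theorem 2.3]{Be}. Fact \ref{plane} is classical, and underlies the usual
proof of property (T) for $\SL_3(\R)$ \cite[\S1.4]{BHV}. Studying toral
automorphisms through their action on frequencies is also standard; see for
instance \cite{Ro}. Our contribution is the choice of the examples, chiefly the
second. We do not know of an earlier use of either for these questions.

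\section{Reminders and simple facts}

A mean on a set $X$ is a state $m$ on $\ell^\infty(X)$. We write $m(A)$ for its
value on the indicator function of $A\subseteq X$.

\subsection{}\label{perm}
{\it Let a group act on a set $X$. The permutation representation in
$\ell^2(X)$ is amenable if and only if $X$ has an invariant mean.}
\smallskip

An invariant state restricts to an invariant mean on the algebra
$\ell^\infty(X)$ of diagonal operators. Conversely, an invariant mean $m$ gives
the invariant state
$T\mapsto m\bigl(x\mapsto\langle T\delta_x,\delta_x\rangle\bigr)$.

\subsection{}\label{plane}
Define $u,r\in\SL_2(\Z)$ by $u(x,y)=(x+4y,y)$ and $r(x,y)=(-y,x)$.
\smallskip

{\it No finitely additive probability measure $\mu$ on the Borel subsets of
$\R^2\setminus\{0\}$ is invariant under both $u$ and $r$.}
\smallskip

Let $B=\{(x,y)\ne0\colon |x|\le|y|\}$. On $u^kB$ the ratio $x/y$ lies in
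$[4k-1,4k+1]$, so the sets $u^kB$, $k\in\Z$, are pairwise disjoint. Invariance
would force $\mu(B)=0$, and then $\mu(rB)=0$. But
$B\cup rB=\R^2\setminus\{0\}$.

In particular, the group $\GL_2(\Z)$ has no left invariant mean, since the
map sending a matrix to its first column would push such a mean forward to a
measure of the forbidden kind.

\subsection{}\label{induced}
In all our examples $G/H$ has an invariant measure. In that case
$\ind_H^G(\pi)$ is, by definition, the action of $G$ by left translations on
the measurable functions $f\colon G\to\H$ satisfying
\[
f(gh)=\pi(h)^{-1}f(g)\quad(g\in G,\ h\in H),
\qquad \int_{G/H}\|f\|^2<\infty .
\]
For discrete $G$, the formula $f(g)(hF)=\xi(ghF)$ defines a unitary equivalence
$\xi\mapsto f$ from $\lambda_{G/F}$ to $\ind_H^G(\lambda_{H/F})$. This is the
simplest instance of induction in stages.

\section{First example}

\subsection{}
Let $G=\GL_\infty(\Z)$ be the countable group of those automorphisms of the
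free abelian group with basis $e_1,e_2,\dots$ which fix all but finitely many
$e_i$. Let $F$ be the stabilizer of the ordered pair $(e_1,e_2)$, and let $H$
be the setwise stabilizer of the plane $\Z e_1+\Z e_2$.

Restriction to this plane maps $H$ onto $\GL_2(\Z)$, with kernel $F$. By
\ref{plane}, the space $H/F$ is not amenable.

\subsection{}\label{mean}
The space $G/F$ is the orbit of $(e_1,e_2)$. It contains every pair
$p_n=(e_n,e_{n+1})$, because the finitely supported permutations of the basis
belong to $G$. Each $g\in G$ fixes $p_n$ for all large $n$. Hence, for any free
ultrafilter $\U$ on the positive integers,
\[
m(f)=\lim_{n\to\U}f(p_n),\qquad f\in\ell^\infty(G/F),
\]
is a $G$-invariant mean. This proves (a).

\subsection{}
By (a) and \ref{perm}, the representation $\lambda_{H/F}$ is not amenable,
whereas $\lambda_{G/F}$ is. By \ref{induced}, the former induces the latter.
This proves (b).

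\subsection{}\label{normal}
We remark that one can also have $G$ finitely generated and $H$ normal with
$G/H\cong\Z$, as in \cite{Pe,MP}, at the price of a Ces\`aro average.
Put $Q=\GL_2(\Z)$. Let $G$ be the group of permutations of $Q\times\Z$
generated by the shift $(q,j)\mapsto(q,j+1)$ and by a copy of $Q$ which acts by
left multiplication on the level $Q\times\{0\}$ and trivially elsewhere. This
is the wreath product used in \cite{MP}. Let $H$ be the subgroup preserving
each level, and $F\subset H$ the stabilizer of $(1,0)$. Then $H/F$ is the level
$Q\times\{0\}$, which is not amenable. On $G/F=Q\times\Z$, the mean
$f\mapsto\lim_{n\to\U}\frac1n\sum_{j=1}^nf(1,j)$ is invariant under the shift
and under $Q$, and so under $G$.

\section{Second example}

\subsection{}
Let $\Gamma\subset\SL_2(\Z)$ be the group of matrices congruent modulo $2$ to
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ or
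$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
It contains $u$ and $r$, is closed under transposition, and fixes the point
$c=(\frac12,\frac12)$ of the torus $\T^2=\R^2/\Z^2$. Set
\[
G=\T^2\rtimes\Gamma,\qquad H=\{0,c\}\times\Gamma,\qquad
\chi(0,\gamma)=1,\quad \chi(c,\gamma)=-1,
\]
the product in $G$ being $(z,\gamma)(z',\gamma')=(z+\gamma z',\gamma\gamma')$.

The subgroup $H$ is discrete, and $G$ acts on the compact group
$G/H=\T^2/\{0,c\}$ by translations and automorphisms. The Haar integral is
therefore an invariant mean, and $G/H$ is amenable. The character $\chi$ is
amenable because conjugation is trivial on $\B(\C)=\C$.

\subsection{}
For $f\colon G\to\C$, the condition $f(gh)=\chi(h)^{-1}f(g)$ says that
$f(z,\gamma)$ depends only on $z$ and changes sign when $c$ is added to $z$.
So $\ind_H^G(\chi)$ acts in the space of ``odd'' functions
\[
\H=\{f\in L^2(\T^2)\colon f(z+c)=-f(z)\},
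\]
and an element $\gamma\in\Gamma$ acts by $(\gamma f)(z)=f(\gamma^{-1}z)$.

\subsection{}
The exponentials $w_k(z)=\exp(2\pi i\,k\cdot z)$, $k\in\Z^2$, satisfy
$w_k(z+c)=(-1)^{k_1+k_2}w_k(z)$. Thus $\H$ has the orthonormal basis
$(w_k)_{k\in X}$, where
\[
X=\{k\in\Z^2\colon k_1+k_2\text{ is odd}\}\subset\R^2\setminus\{0\}.
\]
The group $\Gamma$ permutes this basis: $\gamma w_k=w_{\gamma^*k}$, where
$\gamma^*$ is the inverse transpose of $\gamma$.

If $\ind_H^G(\chi)$ were amenable, its restriction to $\Gamma$ would be
amenable too. By \ref{perm}, the set $X$ would have a mean $m$ invariant under
all the matrices $\gamma^*$, among which are $u$ and $r$. Then
$\mu(E)=m(E\cap X)$ would contradict \ref{plane}. This proves (c), and
completes the proof of the theorem.

\subsection{}\label{connected}
The group $G$ just used is not connected. We remark that \ref{plane} also
accounts for Pestov's connected example, if one is willing to quote a theorem
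of Moore \cite{Moo}: in a strongly continuous unitary representation of
$\SL_n(\R)$, a vector fixed by a non-compact closed subgroup is fixed by the
whole group.

In that example $G=\SL_n(\R)$ with $n\geq3$, the subgroup $H$ is the lattice
$\SL_n(\Z)$, and $\pi$ is a non-trivial irreducible finite-dimensional unitary
representation of $H$. A $G$-fixed vector of $\sigma=\ind_H^G(\pi)$ is a
constant function whose value is fixed by $\pi$, so it is zero. Embed
$\R^2\rtimes\SL_2(\R)$ in the upper left $3\times3$ corner of $G$. By Moore's
theorem $\R^2$ fixes no non-zero vector, so the spectral measure $P$ of
$\sigma\vert_{\R^2}$ has $P(\{0\})=0$. Uniqueness of the spectral measure gives
$\sigma(\gamma)P(E)\sigma(\gamma)^{-1}=P(\gamma^*E)$ for $\gamma\in\SL_2(\R)$.
If $\phi$ were an invariant state for $\sigma$, then $\mu(E)=\phi(P(E))$ would
again contradict \ref{plane}.

\end{document}
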